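\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Qu}[Thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\x}{\times}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}
\title{Non-invariance of Rabinowitz Floer homology under stable homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabinowitz Floer homology is defined for tame stable hypersurfaces, and it is invariant under stable homotopies which are uniformly tame. It has been an open problem whether the tameness of the homotopy is needed. In this article, we show that it is, in every even dimension at least six. The unit cotangent bundle of $S^2\x S^1\x N$, for any closed connected manifold $N$, is joined through embedded stable hypersurfaces to a tame stable hypersurface which is displaceable.
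\end{abstract}
\maketitle

\section{Introduction}

Cieliebak-Frauenfelder-Paternain \cite{CFP} extended Rabinowitz Floer homology from hypersurfaces of restricted contact type to tame stable hypersurfaces. Their invariance theorem, however, needs more than a stable homotopy between two tame hypersurfaces: one taming constant must work along the whole homotopy. Our objective in this paper is to show that the theorem is false without this assumption. We construct two stably homotopic tame hypersurfaces such that Rabinowitz Floer homology vanishes for exactly one of them. Throughout, we use $\Z/2$-coefficients and contractible loops.

Let $(V,\om=d\lambda)$ be the cotangent bundle of a closed manifold, and let $\Sigma\subset V$ be a closed connected hypersurface bounding a compact region. The characteristic line bundle $\ker(\om|_\Sigma)$ is then oriented. We call $\Sigma$ \emph{displaceable} if $\phi(\Sigma)\cap\Sigma=\emptyset$ for some compactly supported Hamiltonian diffeomorphism $\phi$.

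\begin{Def}
The hypersurface $\Sigma$ is \emph{stable} if it carries a one-form $\alpha$, called a \emph{stabilizing form}, which is positive on $\ker(\om|_\Sigma)$ and satisfies $\ker(\om|_\Sigma)\subset\ker d\alpha$. A \emph{stable homotopy} is a smooth family $(\Sigma_s,\alpha_s)$, $s\in[0,1]$, of embedded hypersurfaces with stabilizing forms.
\end{Def}

\begin{Def}
For a closed characteristic $v$ which is contractible in $V$, let $\Omega(v)=\int_v\lambda$ be the area of a filling disk. The pair $(\Sigma,\alpha)$ is \emph{tame} if there is $C>0$ such that
\[
\Big|\int_v\alpha\Big|\leq C\,|\Omega(v)|
\]
for all such $v$. A stable homotopy is \emph{tame} if this holds with a constant independent of $s$.
\end{Def}

For instance, a unit cotangent bundle $S^*Q\subset T^*Q$ is stable and tame with $\alpha=\lambda$.

\medskip
\noindent\textbf{Theorem A.}
{\em Let $N$ be a closed connected manifold, possibly a point, and let $Q=S^2\x S^1\x N$. There exists a stable homotopy $(\Sigma_s,\alpha_s)$, $s\in[0,1]$, in $T^*Q$ such that}
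\begin{enumerate}
\item[(A1)] {\em $\Sigma_0$ is the unit cotangent bundle $S^*Q$;}
\item[(A2)] {\em $\Sigma_1$ is tame, and $\Omega(v)>0$ for each of its positively oriented contractible closed characteristics;}
\item[(A3)] {\em $\Sigma_1$ is displaceable.}
\end{enumerate}

\begin{Rmk}
By (A2), the areas of contractible closed characteristics have the same sign at both ends, and they are comparable to the periods. Thus the failure of tameness cannot be seen from the ends. It occurs in between, see Remark \ref{rmk:nontame}.
\end{Rmk}

The proof of Theorem A is an explicit construction and uses no Floer theory. In Section 4 we deduce the following two corollaries.

\medskip
\noindent\textbf{Corollary A.}
{\em Rabinowitz Floer homology of tame stable hypersurfaces is not invariant under stable homotopies. For every $n\geq3$, the manifold $V=T^*(S^2\x T^{n-2})$ contains stably homotopic tame hypersurfaces $\Sigma_0$ and $\Sigma_1$ with}
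\[
\RFH(\Sigma_0,V)\neq0,\qquad\RFH(\Sigma_1,V)=0.
\]

\noindent\textbf{Corollary B.}
{\em On the tame stable hypersurfaces in $T^*(S^2\x T^{n-2})$, $n\geq3$, tame stable homotopy is a strictly finer equivalence relation than stable homotopy.}

\medskip
Our construction does not decide the following refinements.

\begin{Qu}
Is there an example as in Corollary A in dimension four? Is there one in which both ends are of contact type, or one in which every $\Sigma_s$ is tame with its own constant?
\end{Qu}

\subsection{The invariance problem}
Stable hypersurfaces go back to Hofer-Zehnder \cite{HZ}. Rabinowitz Floer homology was introduced in \cite{CF1}, and it was computed for cotangent bundles in \cite{CFO,AS,Me}. In \cite{CFP} it was defined for tame stable hypersurfaces and used to compare energy levels on the two sides of Ma\~n\'e's critical value. The problem of invariance under more general stable homotopies was studied by Kang \cite[Section 4]{Ka}, who noted that no counterexample was known. We refer to \cite{AF} for a survey.

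Stable hypersurfaces and stable Hamiltonian structures which are not tame appear in \cite{CFP,CV}. The closest examples to ours are those of Macarini-Paternain \cite{MP}, who found stable Ma\~n\'e critical levels carrying a contractible orbit of zero area. For a counterexample to invariance, one has to pass through non-tame hypersurfaces and then return to a tame one, so that the homology is defined at both ends. We use the factor $S^1$ for this purpose.

Several ingredients of the construction are known. Flows tangent to torus orbits are standard examples of geodesible flows in the sense of Sullivan \cite{Su}, and in dimension three they are the integrable regions of Cieliebak-Volkov \cite{CV}. The forms in Lemma \ref{lemma:unit} are of the kind which Bolle \cite{Bo} used for stable coisotropic submanifolds. The description of $T^*S^2$ as a conic fibration is classical, see for example \cite{LM}. Finally, the displaceability of $\Sigma_1$ is in the spirit of the displacement of non-Lagrangian submanifolds by Laudenbach-Sikorav \cite{LS} and Polterovich \cite{Po}, although we give a direct argument.

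\section{Stable hypersurfaces in product manifolds}

We define Hamiltonian vector fields by $i_{X_H}\om=-dH$, and we orient the characteristics of the boundary of $\{H\leq0\}$ by $X_H$. All our stabilizing forms come from the following observation.

\begin{Lemma}\label{lemma:unit}
Let $Z_1,\dots,Z_k$ be vector fields and $\eta_1,\dots,\eta_k$ be one-forms on an open set $U\subset V$ such that $\eta_i(Z_j)=\delta_{ij}$ and $\mathcal L_{Z_j}\eta_i=0$. Let $n=(n_1,\dots,n_k)$ be a smooth map from $\Sigma\cap U$ to the unit sphere in $\R^k$. Assume that $Z=\sum n_jZ_j$ is tangent to $\Sigma$ and that $dn(Z)=0$. Then the form $\alpha=\sum n_i\eta_i$ on $\Sigma\cap U$ satisfies
\[
\alpha(Z)=1,\qquad i_Zd\alpha=0.
\]
\end{Lemma}
\begin{proof}
We have $\alpha(Z)=|n|^2=1$. Cartan's formula gives $i_{Z_j}d\eta_i=0$, and therefore
\[
i_Zd\alpha=\sum_i dn_i(Z)\,\eta_i-\sum_i n_i\,dn_i+\sum_{i,j}n_in_j\,i_{Z_j}d\eta_i=-\tfrac12\,d|n|^2=0.\qedhere
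\]
\end{proof}

We write $f(w)=\frac12(1-w^2)$ and consider the affine quadric
\[
M=\{(x,y,w)\in\C^3\mid xy=f(w)\},\qquad\lambda_M=\tfrac12\Imag(\bar x\,dx+\bar y\,dy+\bar w\,dw).
\]
We call the points $(0,0,\pm1)$ the \emph{poles} and denote their complement by $M^\circ$. We set
\[
\mu=\tfrac12\big(|x|^2-|y|^2\big),\qquad
\beta_\mu=\tfrac12\Imag(\bar w\,dw)+\frac{\Imag(\bar f\,df)}{2\sqrt{\mu^2+|f|^2}}.
\]
For a fixed value of $\mu$, we regard $\beta_\mu$ as a one-form on $\C$, or on $\C\setminus\{\pm1\}$ if $\mu=0$. The next lemma is proved in the appendix.

\begin{Lemma}\label{lemma:quadric}
The following assertions hold.
\begin{enumerate}
\item[(i)] $(M,\lambda_M)$ is isomorphic to $T^*S^2$ with its canonical one-form. The zero section lies in $\{\mu=0,\ w\in[-1,1]\}$. The base point $q\in S^2\subset\R^3$ of $(x,y,w)$ satisfies $q_3=\Real w/\varrho$ for some $\varrho\geq1$.
\item[(ii)] $X_\mu$ generates the circle action $(e^{i\theta}x,e^{-i\theta}y,w)$, and $\lambda_M(X_\mu)=\mu$. The map $(w,\mu):M\to\C\x\R$ is proper. On $M^\circ$ the action is free, and $(w,\mu)$ is a submersion whose fibers are the orbits.
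\item[(iii)] If $h$ is a function of $w$, then on $M^\circ$ the vector $dw(X_h)$ is a positive multiple of $i\nabla h$, and $\lambda_M(X_h)=\beta_\mu(dw(X_h))$.
\item[(iv)] Let $\gamma\subset\C$ be a counterclockwise circle of radius $r$, which avoids $\pm1$ if $\mu=0$. Then $\int_\gamma\beta_\mu\geq\pi r^2$. If $\gamma$ is centered at $0$ and $r>1$, then $\beta_\mu(\dot\gamma)>0$ everywhere.
\end{enumerate}
\end{Lemma}

From now on
\[
V=T^*Q=M\x T^*S^1\x T^*N,\qquad\lambda=\lambda_M+p\,dt+\lambda_N,
\]
where $(t,p)\in\R/\Z\x\R=T^*S^1$. We fix a Riemannian metric on $N$ and let $\nu:T^*N\to[0,\infty)$ be the norm. On $\{\nu>0\}$ the form $\eta_N=\lambda_N/\nu$ satisfies $\eta_N(X_\nu)=1$ and $\mathcal L_{X_\nu}\eta_N=0$. If $N$ is a point, then $\nu=0$ and all terms involving $X_\nu$ are absent.

Our hypersurfaces bound smoothed unions of boxes in the space $\C\x\R^2$ with coordinates $(w,\mu,p)$. We put $\delta=1/10$ and fix a smooth function $\sigma:\R\to[0,1]$ with
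\[
\sigma=0\ \textrm{ on }(-\infty,-\delta],\qquad\sigma'>0\ \textrm{ on }(-\delta,\delta),\qquad\sigma=1\ \textrm{ on }[\delta,\infty),\qquad\sigma(0)=\tfrac12.
\]
For an interval $I=[a,b]$ of length at least one, let $u_I(r)=\sigma(r-a)\sigma(b-r)$ and $I^\pm=[a\mp\delta,b\pm\delta]$. We denote by $D(c,r)\subset\C$ the closed disk with center $c$ and radius $r$.

\begin{Def}
A \emph{box} is a triple $B=(D(c,r),I,J)$, where $r\geq1/4$ and $I,J$ are compact intervals of length at least one. We associate to it the function
\[
\varphi_B(w,\mu,p)=\sigma\big(r-|w-c|\big)\,u_I(\mu)\,u_J(p).
\]
The \emph{support}, the \emph{core}, and the \emph{wall} of $B$ are, respectively, the sets
\[
D(c,r+\delta)\x I^+\x J^+,\qquad D(c,r-\delta)\x I^-\x J^-,\qquad\{r-\delta\leq|w-c|\leq r+\delta\}\x I^+\x J^+.
\]
\end{Def}

Note that $\varphi_B=1$ on the core and that $d_w\varphi_B=0$ outside the wall. Given boxes $B_1,\dots,B_m$, we write $\varphi_i=\varphi_{B_i}$ and define
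\begin{equation}\label{eq:H}
\Phi=1-\prod_{i=1}^m(1-\varphi_i),\qquad H=\tfrac12-\sigma(1-\nu)\,\Phi(w,\mu,p),\qquad\Sigma=H^{-1}(0)\subset V.
\end{equation}
The function $H$ is smooth on $V$, and $\{H\leq0\}$ is compact. A box whose support lies in the core of another box can be inserted or deleted without changing $\Phi$.

\begin{Def}\label{def:admissible}
A family of boxes $B_i=(D_i,I_i,J_i)$, $i=1,\dots,m$, depending smoothly on $s\in[0,1]$, is called \emph{admissible} if the following conditions hold for all $s$.
\begin{enumerate}
\item For $i\neq j$, the left end of $I_i$ and the right end of $I_j$ are at distance at least $2\delta$, and the same holds for $J_i$ and $J_j$. This is not required if the intersection of the supports of $B_i$ and $B_j$ is empty or lies in the core of a third box.
\item Any two walls are disjoint, unless both boxes belong to a distinguished subcollection. This subcollection is independent of $s$ and may be empty. Its members, called \emph{central}, have disks $D(0,r)$ with $r\geq2$.
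\item No wall meets the lines $\{w=\pm1,\ \mu=0\}$. On each of the two sets $\{|w\mp1|<\delta,\ |\mu|<\delta\}$, the function $\Phi$ depends only on $p$.
\end{enumerate}
\end{Def}

We denote by $H_\mu$, $H_p$, $H_\nu$ the partial derivatives of $H$ as a function of $(w,\mu,p,\nu)$, and we write $\dot w=dw(X_H)$. The flow of $X_H$ preserves $\mu$, $p$, and $\nu$. By Lemma \ref{lemma:quadric},
\begin{equation}\label{eq:action}
dt(X_H)=H_p,\qquad\lambda(X_H)=\beta_\mu(\dot w)+\mu H_\mu+pH_p+\nu H_\nu .
\end{equation}
Condition (3) implies that $d_wH=0$ near the poles, where we read $\beta_\mu(\dot w)$ as zero. In particular, $\dot w\neq0$ if and only if $d_wH\neq0$.

\subsection{Stability of admissible families}
The goal of this subsection is the following theorem.

\begin{Thm}\label{thm:stable}
For an admissible family of boxes, the sets $\Sigma$ in \eqref{eq:H} form a smooth family of embedded hypersurfaces which carries a smooth family of stabilizing forms.
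\end{Thm}

We first show that the level sets are regular, and then we construct a torus action near each wall.

\begin{Lemma}\label{lemma:regular}
For an admissible family, $0$ is a regular value of $H$ for all $s$.
\end{Lemma}
\begin{proof}
Consider a point of $\Sigma$. If $\sigma(1-\nu)<1$ there, then $\sigma(1-\nu)\in[\frac12,1)$ and $\Phi>0$, so $H_\nu\neq0$.

Otherwise $\Phi=\frac12$. Then all $\varphi_j\leq\frac12$, so the point lies in no core, and the coefficients in
\[
d\Phi=\sum_i\Big(\prod_{j\neq i}(1-\varphi_j)\Big)d\varphi_i
\]
are positive. Some $\varphi_i$ lies in $(0,1)$, and hence one of $d_w\varphi_i$, $\p_\mu\varphi_i$, $\p_p\varphi_i$ is nonzero. The other boxes cannot cancel it. Indeed, by condition (1) no two of the numbers $\p_\mu\varphi_j$ have opposite signs, and the same holds for the numbers $\p_p\varphi_j$. If two of the covectors $d_w\varphi_j$ are nonzero, then both boxes are central by condition (2), and both covectors are negative multiples of $d|w|$. Thus $d\Phi\neq0$ as a covector on $\C\x\R^2$.

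Away from the poles $(w,\mu,p)$ is a submersion, and near the poles $\Phi$ depends only on $p$. In both cases $dH\neq0$.
\end{proof}

\begin{Lemma}\label{lemma:torus}
Let $h=|w-c|$, and let $P\subset(0,\infty)\x\R$ be an open rectangle such that $M_P=\{(h,\mu)\in P\}$ contains no pole. There are smooth functions $\tau>0$ and $\vartheta$ of $(h,\mu)$ such that
\[
Y=\tau X_h-\vartheta X_\mu\qquad\textrm{and}\qquad X_\mu
\]
generate a free action of $(\R/2\pi\Z)^2$ on $M_P$. If $c$ depends smoothly on a parameter in an interval, then $\tau$ and $\vartheta$ can be chosen to depend smoothly on it.
\end{Lemma}
\begin{proof}
By Lemma \ref{lemma:quadric}, each fiber of $(h,\mu):M_P\to P$ is a circle bundle over a circle in $\C$, and the commuting vector fields $X_h$, $X_\mu$ span its tangent spaces. Let $2\pi\tau$ be the time in which the flow of $X_h$ moves $w$ once around that circle. On the fiber, this flow map agrees with the time $2\pi\vartheta$ flow of $X_\mu$ for a unique $\vartheta\in\R/\Z$. By the implicit function theorem, $\tau$ and $\vartheta$ are smooth in all variables. Since $P$ is contractible, $\vartheta$ lifts to $\R$. Then $2\pi Y$ and $2\pi X_\mu$ form a basis of the period lattice on each fiber.
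\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Lemma \ref{lemma:regular} we have a smooth family of compact hypersurfaces. The stabilizing forms on a given hypersurface form a convex set. Using a partition of unity in $s$, it therefore suffices to construct a smooth family of them for $s$ near a given $s_0$.

Let $W_0$ be the union of the walls of the central boxes, and put $h_0=|w|$. Let $W_1,\dots,W_\ell$ be the remaining walls, and put $h_i=|w-c_i|$, where $c_i$ is the corresponding center. By conditions (2) and (3), for $s$ near $s_0$ the compact sets $W_i$ have pairwise disjoint open neighborhoods $U_i$ which avoid $\{w=\pm1,\ \mu=0\}$ and are unions of circles $\{h_i=\mathrm{const}\}\x\{(\mu,p)\}$. We take $U_0\subset\{|w|>1\}$, and for $i\geq1$ we take $U_i$ to be the product of an annulus and a rectangle. Since $U_i$ meets no $W_j$ with $j\neq i$, the function $\Phi$ is constant along these circles. Hence $H$ is a function of $(h_i,\mu,p,\nu)$ over $U_i$.

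We apply Lemma \ref{lemma:torus} to $h_i$, with $P=(1,\infty)\x\R$ when $i=0$. This gives a vector field $Y_i$ over $U_i$. We choose a connection for the free torus action, depending smoothly on $s$. It is a pair of invariant one-forms $\eta_i$, $\theta_i$ with
\[
\eta_i(Y_i)=\theta_i(X_\mu)=1,\qquad\eta_i(X_\mu)=\theta_i(Y_i)=0.
\]
We also choose a connection form $\theta_*$ for the circle action on $M^\circ$, and cutoff functions $\rho_i(w,\mu,p)$ which are supported in $U_i$ and equal to one near $W_i$. Pulling everything back to $V$, we set
\[
\theta=\sum_i\rho_i\theta_i+\Big(1-\sum_i\rho_i\Big)\theta_*
\]
away from the poles. This form satisfies $\theta(X_\mu)=1$ and $\theta(X_p)=\theta(X_\nu)=0$, and it is invariant under these three vector fields.

Next we decompose $X_H$. Over the complement of the walls,
\[
X_H=a_2X_\mu+a_3X_p+a_4X_\nu,\qquad(a_1,a_2,a_3,a_4)=(0,H_\mu,H_p,H_\nu).
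\]
Over $U_i$,
\[
X_H=a_1Y_i+a_2X_\mu+a_3X_p+a_4X_\nu,\qquad
(a_1,a_2,a_3,a_4)=\Big(\frac{H_{h_i}}{\tau_i},\ H_\mu+\frac{\vartheta_iH_{h_i}}{\tau_i},\ H_p,\ H_\nu\Big).
\]
The two definitions agree on $U_i\setminus W_i$, where $H_{h_i}=0$. Thus $a=(a_1,\dots,a_4)$ is smooth, and it has no zero on $\Sigma$ by Lemma \ref{lemma:regular}. We put $n=a/|a|$ and define on $\Sigma$
\[
\alpha=n_1\eta+n_2\theta+n_3\,dt+n_4\eta_N,
\]
where $\eta=\eta_i$ over $U_i$. The function $n_1$ vanishes outside the walls, $n_2$ vanishes near the poles by condition (3), and $n_4$ vanishes near $\{\nu=0\}$. So every term extends by zero, and $\alpha$ is a smooth form which depends smoothly on $s$.

It remains to apply Lemma \ref{lemma:unit} to $Z=X_H/|a|$ near each point of $\Sigma$. Near a point over $W_i$ we have $\theta=\theta_i$, and we use the vector fields $Y_i,X_\mu,X_p,X_\nu$ with the forms $\eta_i,\theta_i,dt,\eta_N$. Here $n$ is a function of $(h_i,\mu,p,\nu)$, which these vector fields preserve. Near any other point $n_1\equiv0$, and we use $X_\mu,X_p,X_\nu$ with $\theta,dt,\eta_N$. Here $n$ is a function of $(w,\mu,p,\nu)$, which these vector fields preserve. Near the poles we omit the pair $(X_\mu,\theta)$, and near $\{\nu=0\}$ we omit the pair $(X_\nu,\eta_N)$. In all cases $\alpha(Z)=1$ and $i_Zd\alpha=0$.
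\end{proof}

\section{A stable homotopy of the unit cotangent bundle}

We now deform one box into a chain of three boxes. The single box gives a fiberwise star-shaped hypersurface, and the chain gives a tame displaceable one.

\subsection{The moving boxes}
We use five boxes $O$, $L_\pm$, $T_\pm$. At all times $L_-$ and $T_-$ are the images of $L_+$ and $T_+$ under $(w,\mu,p)\mapsto(-w,\mu,-p)$, and $O$ is invariant under this map. We write $D(B)$, $I(B)$, $J(B)$ for the entries of a box $B$. We start with
\[
O=\big(D(0,6),[-9,9],[-7,7]\big),\qquad L_+=\big(D(1,\tfrac14),[-6,6],[-5,5]\big).
\]
The supports of $L_\pm$ lie in the core of $O$, so initially $\Phi=\varphi_O$. In each step below, the listed centers, radii, and endpoints move linearly, and the other data are fixed.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
\textrm{Step}&\textrm{Move}\\\hline
1&J(L_+):\ [-5,5]\to[-8,8]\\
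2&I(O):\ [-9,9]\to[-9,-3]\\
3&J(L_+):\ [-8,8]\to[4,5]\\
 &\textrm{insert }T_+=\big(D(0,3),[-8,-4],[1,6]\big)\textrm{ and }T_-\\
4&I(T_+):\ [-8,-4]\to[-10,-2]\\
5&J(O):\ [-7,7]\to[-2,2],\qquad D(O):\ D(0,6)\to D(0,2)\\
6&D(O):\ D(0,2)\to D(0,\frac14)\\
7&D(T_+):\ D(0,3)\to D(\frac12,1)\\
8&J(L_+):\ [4,5]\to[0,7]\\
9&I(T_+):\ [-10,-2]\to[-10,10],\qquad I(O):\ [-9,-3]\to[-9,9]\\
10&J(L_+):\ [0,7]\to[2,5]\\
 &\textrm{delete }L_+\textrm{ and }L_-
\end{array}
\]
When $T_\pm$ are inserted, their supports lie in the core of $O$. When $L_\pm$ is deleted, its support lies in the core of $T_\pm$. So neither operation changes $\Phi$. The final boxes are
\begin{equation}\label{eq:final}
O=\big(D(0,\tfrac14),[-9,9],[-2,2]\big),\qquad T_\pm=\big(D(\pm\tfrac12,1),[-10,10],\pm[1,6]\big).
\end{equation}

\begin{Lemma}\label{lemma:steps}
Each of the ten steps is an admissible family.
\end{Lemma}
\begin{proof}
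The supports of $L_+$ and $L_-$ are always disjoint in the $w$-variable. The support of $T_+$ lies in $\{p\geq0.9\}$, whereas from Step 4 on the supports of $T_-$ and $L_-$ lie in $\{p\leq0.1\}$. By symmetry, it therefore suffices to check conditions (1) and (2) for pairs among $O$, $L_+$, $T_+$.

\medskip
\emph{Condition (1).} The left ends of the intervals $I$ are always at most $-6$, and their right ends are at least $-4$. So only the intervals $J$ need attention. We have $J(T_+)=[1,6]$. The left end of $J(O)$ is at most $-2$ and its right end is at least $2$. The left end of $J(L_+)$ is at most $4$ and its right end is at least $5$. This settles every pair of ends except the left end of $J(L_+)$ and the right end of $J(O)$.

In Steps 1--4 the latter equals $7$. In Step 5 the intersection of the supports of $O$ and $L_+$ lies in
\[
D(1,0.35)\x[-6.1,-2.9]\x[3.9,5.1],
\]
which is contained in the core $D(0,2.9)\x[-9.9,-2.1]\x[1.1,5.9]$ of $T_+$. In Steps 6 and 7 the two supports are disjoint in the $p$-variable, and in Steps 8--10 they are disjoint in the $w$-variable.

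\medskip
\emph{Condition (2).} In Steps 1--5 we declare $O$ and, when present, $T_\pm$ to be central. Their walls lie in $\{|w|\geq1.9\}$, while the walls of $L_\pm$ lie in $\{|w|\leq1.35\}$.

In Steps 6--10 no box is central. We have just seen that the supports of $O$ and $L_+$ are disjoint. Writing $D(T_+)=D(c,r)$, we claim that both supports lie in $\{|w-c|<r-\delta\}$, so that they miss the wall of $T_+$. In Step 6 this holds because $2.1<2.9$. In the later steps it amounts to
\[
|c|+0.35<r-0.1,\qquad|c-1|+0.35<r-0.1 .
\]
These inequalities hold for $(c,r)=(0,3)$ and for $(c,r)=(\frac12,1)$, and hence along the segment between them.

\medskip
\emph{Condition (3).} A wall meets $\{w=\pm1\}$ only for $O$ in Step 6 and for $T_\pm$ in Step 7. At those times it lies in $\{\mu\leq-1.9\}$. This proves the first requirement.

For the second, by symmetry we consider the set $\{|w-1|<\delta,\ |\mu|<\delta\}$. There $\varphi_{L_+}=u_{J(L_+)}(p)$, and every other $\varphi_B$ is either zero or equal to $u_{I(B)}(\mu)\,u_{J(B)}(p)$. The latter depends on $\mu$ only for $B=O$ in Step 2 and for $B=T_+$ in Step 9. In both cases $u_{J(L_+)}=1$ on $J(B)^+$. Hence $(1-\varphi_{L_+})(1-\varphi_B)=1-\varphi_{L_+}$, and $\Phi$ depends only on $p$.
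\end{proof}

\begin{Rmk}\label{rmk:nontame}
When $I(O)=[-9,0]$ in Step 2, the hypersurface contains an open subset of $\{\mu=0\}$. There the characteristics are orbits of $X_\mu$. They are contractible in $V$ and have area $2\pi\mu=0$, so this hypersurface is not tame.
\end{Rmk}

\subsection{The two ends}
We denote by $\Sigma_{\mathrm{in}}$ the hypersurface at the beginning of Step 1, and by $\Sigma_1$ the hypersurface defined by the boxes \eqref{eq:final}.

\begin{Lemma}\label{lemma:star}
The hypersurface $\Sigma_{\mathrm{in}}$ is fiberwise star-shaped in $T^*Q$.
\end{Lemma}
\begin{proof}
Here $\Phi=\varphi_O$, so $H$ is a nondecreasing function of each of $|w|$, $|\mu|$, $|p|$, and $\nu$. Moreover $d_wH=0$ on $\{|w|\leq5.9\}$. By Lemma \ref{lemma:quadric} (iii) and (iv), each of the four terms of $\lambda(X_H)$ in \eqref{eq:action} is nonnegative, and it is positive wherever the corresponding derivative of $H$ is nonzero. Thus $\lambda(X_H)>0$ on $\Sigma_{\mathrm{in}}$.

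Since $\lambda(X_H)$ is the derivative of $H$ along the radial Liouville vector field, $H$ is strictly increasing along a ray in a fiber wherever it vanishes. We have $H=-\frac12$ on the zero section and $H=\frac12$ outside a compact set. So each ray meets $\Sigma_{\mathrm{in}}$ exactly once, and transversely.
\end{proof}

\begin{Lemma}\label{lemma:tame}
There exists $\epsilon>0$ such that $\Omega(v)\geq\epsilon T$ for every $T$-periodic orbit $v$ of $X_H$ on $\Sigma_1$, $T>0$, which is contractible in $V$.
\end{Lemma}
\begin{proof}
The coordinate $p$ is constant along $v$. The ends of the intervals $J$ in \eqref{eq:final} are $\pm1,\pm2,\pm6$, so at most one of the derivatives $u_J'(p)$ is nonzero. Hence $H_p$ does not change sign along $v$. Since $v$ is contractible, $\int_0^TH_p=\int_vdt=0$. Therefore $v$ lies in the compact set
\[
K=\Sigma_1\cap\{H_p=0\}.
\]

We estimate the remaining three terms in \eqref{eq:action}. As the intervals $I$ are $[-9,9]$ and $[-10,10]$, we have $\mu H_\mu\geq|H_\mu|$. Also $\nu H_\nu\geq0.9\,|H_\nu|$.

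Suppose that $\dot w\neq0$ at some point of $v$. This point lies over a wall, near which $H$ is a function of $(h,\mu,p,\nu)$ with $h=|w-c|$, and $H_h>0$ at the point. The common level set of these four functions is invariant, so $v$ stays in it. By Lemma \ref{lemma:quadric} (iii), $w$ runs counterclockwise a whole number of times around a circle of radius $r\geq0.15$. By Lemma \ref{lemma:quadric} (iv),
\[
\int_0^T\beta_\mu(\dot w)\geq\frac r2\int_0^T|\dot w|\geq\frac1{14}\int_0^T|\dot w|.
\]
The outer inequality is trivial if $\dot w\equiv0$. Altogether,
\[
\Omega(v)=\int_0^T\lambda(X_H)\geq\frac1{14}\int_0^T\big(|\dot w|+|H_\mu|+|H_\nu|\big).
\]
By Lemma \ref{lemma:regular}, the last integrand is a positive continuous function on $K$. The lemma follows, with $14\epsilon$ equal to its minimum.
\end{proof}

\begin{Lemma}\label{lemma:displace}
The hypersurface $\Sigma_1$ is displaceable.
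\end{Lemma}
\begin{proof}
We write $(q,\xi)\in T^*S^2$ for the $M$-component of a point of $V$. Consider the band and the two caps
\[
E=\{|q_3|\leq0.35\},\qquad C_\pm=\{\pm q_3\geq-0.6\}
\]
in $S^2$. By \eqref{eq:final} and Lemma \ref{lemma:quadric} (i), every point of $\Sigma_1$ satisfies
\begin{equation}\label{eq:base}
q\in E\quad\textrm{if }|p|<0.9,\qquad\qquad q\in C_\pm\quad\textrm{if }\pm p\geq0.9.
\end{equation}

Let $\psi$ be the time one flow of a vector field on $S^2$ with $\psi(E)\cap E=\emptyset$. Its cotangent lift, times the identity on the other factors, is a Hamiltonian diffeomorphism $\Psi$ of $V$. Since $C_\pm$ is a closed disk, there is a function $g_\pm$ on $S^2$ without critical points in $C_\pm$; say $|dg_\pm|\geq\kappa>0$ on $C_\pm$. We choose a smooth function $g(q,p)$ which equals $g_\pm(q)$ for $\pm p\geq0.9$. Its time $k$ Hamiltonian flow $G_k$ preserves $q$ and $p$, and it sends $\xi$ to $\xi-k\,d_qg$.

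Suppose that $z\in\Sigma_1$ and $G_k\Psi(z)\in\Sigma_1$, and let $(q,\xi,p)$ be the coordinates of the second point. If $|p|<0.9$, then \eqref{eq:base} shows that both $q$ and $\psi^{-1}(q)$ lie in $E$, which is impossible. So $|p|\geq0.9$, and \eqref{eq:base} gives $|d_qg|\geq\kappa$. Therefore
\[
\max_{\Sigma_1}|\xi|\geq k\kappa-\max_{\Psi(\Sigma_1)}|\xi|.
\]
This fails for large $k$, and then $G_k\Psi$ displaces $\Sigma_1$. Since $\Sigma_1$ is compact, we can cut off the Hamiltonians outside its trace.
\end{proof}

\subsection{Proof of Theorem A}
By Lemma \ref{lemma:star}, radial interpolation joins $S^*Q$ to $\Sigma_{\mathrm{in}}$ through fiberwise star-shaped hypersurfaces. These are stabilized by $\lambda$. By Lemma \ref{lemma:steps} and Theorem \ref{thm:stable}, each of the ten steps is a stable homotopy, and together they lead from $\Sigma_{\mathrm{in}}$ to $\Sigma_1$.

At each junction the two hypersurfaces coincide, and we join the two stabilizing forms linearly. After reparametrizing the pieces to be constant near their ends, we obtain a smooth stable homotopy from $\Sigma_0=S^*Q$ to $\Sigma_1$. All its members are connected and bound compact regions, since they are isotopic to $S^*Q$. This gives (A1).

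For a contractible $T$-periodic orbit $v$ on $\Sigma_1$, Lemma \ref{lemma:tame} yields
\[
0<\int_v\alpha_1\leq T\max_{\Sigma_1}\alpha_1(X_H)\leq\frac{\max_{\Sigma_1}\alpha_1(X_H)}{\epsilon}\,\Omega(v).
\]
This proves (A2). Finally, (A3) is Lemma \ref{lemma:displace}.\qed

\section{Applications}

We recall the two results on Rabinowitz Floer homology that we need. For a tame stable hypersurface $\Sigma$ in a cotangent bundle $V$, we write $\RFH(\Sigma,V)$ for the group denoted by $\overline{RFH}(\Sigma,V)$ in \cite{CFP}. For hypersurfaces of restricted contact type it agrees with the group defined in \cite{CF1}, see \cite{CF2}.

\begin{Thm}[{\cite[Section 4]{CFP}}]\label{thm:CFP}
If a tame stable hypersurface $\Sigma$ is displaceable, then $\RFH(\Sigma,V)=0$. If $\Sigma_0$ and $\Sigma_1$ are joined by a tame stable homotopy, then $\RFH(\Sigma_0,V)\cong\RFH(\Sigma_1,V)$.
\end{Thm}

\begin{Thm}[\cite{CFO,AS,Me}]\label{thm:CFO}
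Let $Q$ be a closed connected oriented Riemannian manifold with $\dim Q\geq2$, and let $\Lambda_0Q$ be its space of contractible free loops. Then
\[
\RFH_k(S^*Q,T^*Q)\cong\mathrm H_k(\Lambda_0Q;\Z/2)\qquad\textrm{for }k\geq2.
\]
\end{Thm}

\subsection{Proof of Corollaries A and B}
We apply Theorem A with $N=T^{n-3}$, so that $Q=S^2\x T^{n-2}$. Both $\Sigma_0$ and $\Sigma_1$ are tame, so their Rabinowitz Floer homologies are defined. The constant loops form a retract of $\Lambda_0Q$, and $\mathrm H_2(Q;\Z/2)\neq0$. Hence $\RFH_2(\Sigma_0,V)\neq0$ by Theorem \ref{thm:CFO}. On the other hand, $\RFH(\Sigma_1,V)=0$ by (A3) and Theorem \ref{thm:CFP}. This proves Corollary A.

By the second part of Theorem \ref{thm:CFP}, no stable homotopy from $\Sigma_0$ to $\Sigma_1$ is tame. This proves Corollary B.\qed

\section{Appendix: The affine quadric}

For completeness, we prove Lemma \ref{lemma:quadric}.

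\medskip
(i) The unitary substitution $x=(z_1+iz_2)/\sqrt2$, $y=(z_1-iz_2)/\sqrt2$, $w=z_3$ identifies $M$ with $\{z_1^2+z_2^2+z_3^2=1\}$. Write $z=a+ib$ with $a,b\in\R^3$. The equation becomes $|a|^2-|b|^2=1$ and $a\cdot b=0$. The map
\[
z\longmapsto(q,\xi)=\big(a/|a|,\,-|a|\,b\big)
\]
is a diffeomorphism onto $T^*S^2$, and
\[
\lambda_M=\tfrac12(a\cdot db-b\cdot da)=-b\cdot da=\xi\cdot dq.
\]
The zero section is $\{b=0\}$, where $y=\bar x$ and $w\in[-1,1]$. Moreover $q_3=\Real w/|a|$ with $|a|\geq1$.

\medskip
(ii) The formulas for $X_\mu$ and $\lambda_M(X_\mu)$ hold in $\C^3$, and the action preserves $M$. Properness follows from
\begin{equation}\label{eq:norm}
|x|^2+|y|^2=2\sqrt{\mu^2+|f(w)|^2}.
\end{equation}
The pair $(w,\mu)$ determines $|x|$, $|y|$, and $xy$, so the fibers are the orbits. On $M^\circ$ we have $(x,y)\neq(0,0)$, so the action is free and $dw$ is surjective. The kernel of $dw$ is the complex line spanned by $(x,-y,0)$, and $d\mu(x,-y,0)=|x|^2+|y|^2\neq0$. Thus $(w,\mu)$ is a submersion.

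\medskip
(iii) The vector $X_h=(\dot x,\dot y,\dot w)$ is symplectically orthogonal to the complex line $\ker dw$, so it lies in the Hermitian complement of that line. On this complement, $dw$ is a complex linear isomorphism, and the symplectic form is a positive multiple of the pullback of the area form of $\C$. Hence $\dot w$ is a positive multiple of $i\nabla h$.

The orthogonality reads $\bar x\dot x=\bar y\dot y$, so $(\dot x,\dot y)=\zeta(\bar y,\bar x)$ for some $\zeta\in\C$. Tangency to $M$ gives $(|x|^2+|y|^2)\,\zeta=f'(w)\dot w$. Using \eqref{eq:norm}, we compute
\[
\lambda_M(X_h)=\tfrac12\Imag\big(2\bar f\zeta+\bar w\dot w\big)=\beta_\mu(\dot w).
\]

(iv) In polar coordinates $(R,\phi)$ on the target of $f$, the second term of $\beta_\mu$ is
\[
f^*\Big(\frac{R^2}{2\sqrt{\mu^2+R^2}}\,d\phi\Big).
\]
For $\mu\neq0$ this form is smooth. Its differential is a nonnegative multiple of the area form, because the coefficient increases with $R$ and $f$ is holomorphic. Stokes' theorem then gives $\int_\gamma\beta_\mu\geq\pi r^2$, and the case $\mu=0$ follows by continuity.

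Along a counterclockwise circle $|w|=r>1$, both $\arg w$ and $\arg f=\arg(w-1)+\arg(w+1)+\pi$ have positive derivative. So both terms of $\beta_\mu(\dot\gamma)$ are positive.\qed

\end{document}
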